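\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the dichotomy for group invariant NLS]{A short proof of the scattering and blow-up dichotomy for group invariant solutions of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
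\keywords{nonlinear Schr\"odinger equation, group invariance, scattering, interaction Morawetz estimate}

\begin{abstract}
We give a short proof of Inui's classification of group invariant solutions to the focusing intercritical nonlinear Schr\"odinger equation. Scattering follows from one interaction Morawetz inequality, whose error is absorbed by the usual Strichartz estimate. The argument is the same for every dimension, every intercritical power, and every symmetry group. It uses no profile decomposition, perturbation theory, or critical element, and it does not assume the result for solutions without symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the Cauchy problem
\begin{equation}
\tag{NLS}\label{NLS}
\begin{cases}
i\del_t u+\Delta u+|u|^{p-1}u=0, & (t,x)\in\R\times\R^d,\\
u(0)=u_0\in H^1(\R^d),
\end{cases}
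\end{equation}
where $d\geq1$, $p>1+4/d$, and $p<1+4/(d-2)$ if $d\geq3$. We use the exponents
\begin{equation}\label{exponents}
r:=p+1,\qquad \kappa:=\frac{d(p-1)}{2(p+1)},\qquad q:=\frac2\kappa,\qquad \alpha:=\frac{p-1}{1-\kappa}.
\end{equation}
The condition on $p$ says that $2/r<\kappa<1$. Hence $2<q<r$ and $q<\alpha$.

We take the local theory from \cite[Chapter 4]{Caz03}. There is a unique maximal solution $u\in C((T_-,T_+):H^1)$, and it belongs to $L^q(I:W^{1,r})$ for every compact interval $I\subset(T_-,T_+)$. If $T_\pm$ is finite, then $\norm{\nabla u(t)}_{L^2}\to\infty$ as $t\to T_\pm$. The mass and the energy,
\[
M(u):=\norm{u}_{L^2}^2,\qquad E(u):=\frac12\norm{\nabla u}_{L^2}^2-\frac1r\norm{u}_{L^r}^r,
\]
do not depend on time. For $\omega>0$, the action and the virial functional are
\[
S_\omega(\varphi):=E(\varphi)+\frac\omega2M(\varphi),\qquad
K(\varphi):=\frac2d\left(\norm{\nabla\varphi}_{L^2}^2-\kappa\norm{\varphi}_{L^r}^r\right).
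\]
A solution \emph{scatters} if it is global and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$ and as $t\to-\infty$.

Below the action of the ground state, the sign of $K(u_0)$ decides whether the solution scatters or is unbounded in $H^1$. The scattering half of this statement was proved by Holmer and Roudenko \cite{HR08} and Duyckaerts, Holmer, and Roudenko \cite{DHR08} for $d=p=3$, and by Fang, Xie, and Cazenave \cite{FXC11} and Akahori and Nawa \cite{AN13} in general. These works follow the concentration compactness method of Kenig and Merle \cite{KM06}. Dodson and Murphy \cite{DM18} found another proof for $p=1+4/(d-1)$, $d\geq3$, which combines an interaction Morawetz estimate with a scattering criterion. See Dinh \cite{Din20} for an extension of their method.

Inui \cite{Inu17} showed that symmetry of the data can raise the threshold above the ground state. His proof develops a linear profile decomposition with group invariance, constructs a critical element, and excludes it by a rigidity argument. Our purpose is to give a direct proof of his theorem.

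\subsection{Main Result}
An element $\cG=(\theta,\cR)$ of $\R/2\pi\Z\times O(d)$ acts on functions by $\cG\varphi(x):=e^{-i\theta}\varphi(\cR^{-1}x)$. Given a subgroup $G$, put
\begin{align*}
H^1_G&:=\{\varphi\in H^1(\R^d):\cG\varphi=\varphi\text{ for all }\cG\in G\},\\
l_\omega^G&:=\inf\{S_\omega(\varphi):\varphi\in H^1_G\setminus\{0\},\ K(\varphi)=0\}.
\end{align*}
By uniqueness, a solution which starts in $H^1_G$ stays in $H^1_G$.

\begin{theorem}\label{main}
Let $G$ be any subgroup of $\R/2\pi\Z\times O(d)$ and let $\omega>0$. Suppose that $u_0\in H^1_G$ and $S_\omega(u_0)<l_\omega^G$. Then the maximal solution $u$ of \eqref{NLS} behaves as follows.
\begin{enumerate}
\item If $K(u_0)\geq0$, then $u$ is global, belongs to $L^\alpha(\R:L^r)\cap L^q(\R:W^{1,r})$, and scatters.
\item If $K(u_0)<0$, then, for each choice of sign, either $T_\pm$ is finite, or $T_\pm=\pm\infty$ and $\limsup_{t\to\pm\infty}\norm{\nabla u(t)}_{L^2}=\infty$.
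\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{Inu17}. There, part (1) is proved under one of two further hypotheses: (i) $G$ is finite and $S_\omega(u_0)$ is below a second threshold $m_\omega^G$, which is built from the scattering thresholds of proper subgroups; or (ii) $G$ is infinite and $H^1_G\hookrightarrow L^{p+1}$ is compact. We need neither. Inui returned to infinite groups in \cite{Inu18}, and we claim novelty only for the proof. For the trivial group we recover the dichotomy of \cite{FXC11,AN13}.
\end{remark}

\subsection{Idea of proof}
Let $K(u_0)\geq0$ and write $f(t):=\norm{u(t)}_{L^r}$. The Strichartz estimate gives, on any compact interval $I$,
\begin{equation}\label{idea1}
\int_If^q\,dt\leq C+C\int_If^\alpha\,dt.
\end{equation}
We prove a reverse inequality with a small constant: for every $\eps>0$,
\begin{equation}\label{idea2}
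\int_If^\alpha\,dt\leq C_\eps+\eps\int_If^q\,dt.
\end{equation}
Together they bound both integrals independently of $I$, and scattering follows.

To obtain \eqref{idea2}, we take a bounded interaction Morawetz functional $Z(t)$ and estimate its derivative in two ways. The variational structure gives $Z'\geq cf^N-o(1)$ for some $N$, where $o(1)$ can be made as small as we wish by the choice of the weight. Such an error is not integrable in time. However, the weight is convex, so we also have $Z'\geq-Cf^r$. Since $r>q$, the smaller of the two errors is $o(1)f^q$, as required in \eqref{idea2}.

The group enters only in the first bound. We take a large neighborhood of the set where $u(t)$ has appreciable local mass. The group permutes its connected components. If we remove the mean velocity of $u(t)$ on each component, the resulting function is still $G$-invariant, so the definition of $l_\omega^G$ applies to it. No information about the structure of $G$ is needed.

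The closest earlier argument is that of Dodson and Murphy \cite{DM18}. From it we take the logarithmic averaging of the weight and the use of local Galilean transformations, which come from Dodson's work on the critical equations. Their Morawetz estimate controls time averages, and a separate criterion based on dispersive decay converts it into scattering. That step is not needed here. The interaction functional is due to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT04}, and we use its derivative in the form given by Planchon and Vega \cite{PV09}. Estimating Morawetz errors by Strichartz norms inside a bootstrap is familiar from defocusing problems, for instance \cite{CKSTT08}. What we add is the combination of the two lower bounds for $Z'$, and the decomposition into components. Part (2) is proved by a version of the argument of Du, Wu, and Zhang \cite{DWZ16}, which we give in full.

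Section \ref{sec2} contains the variational estimates and the proof of Theorem \ref{main} (2). In Section \ref{sec3} we prove \eqref{idea1} and a local mass estimate, and we construct the weight. Theorem \ref{main} (1) is proved in Section \ref{sec4}. Appendix \ref{secA} verifies the standard differential identities that we use. Apart from the local theory, the only results quoted without proof are the Strichartz, Sobolev, and Gagliardo--Nirenberg inequalities.

\section{Variational Argument and Blow-Up Result}\label{sec2}

The theorem is trivial for $u_0=0$. From now on, $u$ is the solution with data $u_0\in H^1_G\setminus\{0\}$, and $S_\omega(u_0)<l_\omega^G$. Some positive multiple of $u_0$ has $K=0$, so $l_\omega^G$ is finite. As in \cite{Inu17}, we use the functional
\[
J_\omega(\varphi):=S_\omega(\varphi)-\frac d4K(\varphi)
=\frac\omega2\norm{\varphi}_{L^2}^2+\left(\frac1q-\frac1r\right)\norm{\varphi}_{L^r}^r.
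\]
It contains no derivative and is increasing in $|\varphi|$.

\begin{lemma}\label{variational}
Let $\varphi\in H^1_G$.
\begin{enumerate}
\item If $K(\varphi)<0$, then $K(\varphi)\leq-\frac4d\big(l_\omega^G-S_\omega(\varphi)\big)$.
\item If $0<S_0<l_\omega^G$ and $J_\omega(\varphi)\leq S_0$, then
\[
\norm{\nabla\varphi}_{L^2}^2\geq(\kappa+\delta)\norm{\varphi}_{L^r}^r,
\qquad\text{where }\ \delta:=\kappa\big(l_\omega^G/S_0\big)^{(p-1)/r}-\kappa>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\neq0$, define $\mu>0$ by $\mu^{p-1}=\norm{\nabla\varphi}_{L^2}^2/(\kappa\norm{\varphi}_{L^r}^r)$. Then $K(\mu\varphi)=0$, and so
\[
l_\omega^G\leq S_\omega(\mu\varphi)=J_\omega(\mu\varphi)\leq\max\{1,\mu^r\}J_\omega(\varphi).
\]
In case (1) we have $\mu<1$. Hence $l_\omega^G\leq J_\omega(\varphi)$, which is the claim. In case (2) we get $\mu^r\geq l_\omega^G/S_0$, which is again the claim.
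\end{proof}

\begin{lemma}\label{trapping}
The function $K(u(t))$ never vanishes, and so has a constant sign. If it is positive, then $u$ is global, bounded in $H^1$, and satisfies $0<J_\omega(u(t))\leq S_\omega(u_0)$ for all $t$.
\end{lemma}

\begin{proof}
By the conservation laws, $u(t)\in H^1_G\setminus\{0\}$ and $S_\omega(u(t))<l_\omega^G$. Thus the continuous function $K(u(t))$ has no zero. If it is positive, then $J_\omega(u(t))\leq S_\omega(u_0)$. This bounds the $L^2$ and $L^r$ norms, and conservation of energy then bounds the gradient.
\end{proof}

Set $\rho:=|u|^2$ and $j:=\im(\bar u\nabla u)$. They obey the local conservation laws
\begin{equation}\label{laws}
\begin{aligned}
\del_t\rho&=-2\del_kj_k,\\
\del_tj_k&=-2\del_n\re(\del_k\bar u\,\del_nu)+\del_k\Big(\frac12\Delta\rho+\frac{2\kappa}d|u|^r\Big),
\end{aligned}
\end{equation}
where repeated coordinate indices are summed. Lemma \ref{justify} justifies their use for $H^1$ solutions. We write $\cI_d$ for the identity matrix.

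\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $\gamma:=l_\omega^G-S_\omega(u_0)>0$. By Lemmas \ref{variational} and \ref{trapping}, $2dK(u(t))\leq-8\gamma$ for all $t$. We use only this bound, which also holds for the solution $\bar u(-t)$, so it suffices to treat positive times. Suppose that $T_+=\infty$ and that $u$ is bounded in $H^1$ on $[0,\infty)$.

The function $w(x):=1-e^{-|x|^2/2}$ satisfies
\[
0\leq w\leq1,\qquad \nabla^2w\leq\cI_d,\qquad d-\Delta w=dw+|x|^2e^{-|x|^2/2}\leq(d+2)w.
\]
For $R\geq1$ and $t\geq0$, let $V_R(t):=\int w(x/R)\rho(Rt,x)\,dx\geq0$. Below, $w$ and its derivatives are evaluated at $x/R$, the solution is evaluated at $(Rt,x)$, and $C$ is independent of $R$ and $t$. By \eqref{laws}, $V_R'=2\int\nabla w\cdot j\,dx$, so $|V_R'|\leq C$. Since $w(0)=0$ and $\nabla w(0)=0$, dominated convergence shows that $V_R(0)\to0$ and $V_R'(0)\to0$ as $R\to\infty$. Moreover,
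\begin{align*}
V_R''&=\int\Big(4\del_k\del_nw\,\re(\del_k\bar u\,\del_nu)-\frac{4\kappa}d\Delta w\,|u|^r-R^{-2}\Delta^2w\,\rho\Big)dx\\
&\leq2dK(u)+C\int w|u|^r\,dx+CR^{-2}.
\end{align*}
Choose $r_1\in(r,\infty)$ with $H^1\subset L^{r_1}$, and write $r=2\beta+r_1(1-\beta)$ with $0<\beta<1$. H\"older's inequality and $w\leq w^\beta$ give $\int w|u|^r\,dx\leq CV_R^\beta$. Therefore
\[
V_R''(t)\leq-8\gamma+C\big(V_R(0)+Ct\big)^\beta+CR^{-2}.
\]
Hence there is $t_0>0$, independent of $R$, such that $V_R''\leq-4\gamma$ on $[0,t_0]$ for all large $R$. It follows that
\[
0\leq V_R(t_0)\leq V_R(0)+t_0V_R'(0)-2\gamma t_0^2,
\]
which is false for large $R$.
\end{proof}

\section{Preliminaries for the Proof of the Scattering Result}\label{sec3}

In Sections \ref{sec3} and \ref{sec4} we assume that $K(u_0)\geq0$. By Lemma \ref{trapping}, $u$ is global and
\[
A:=\sup_{t\in\R}\norm{u(t)}_{H^1}<\infty.
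\]
Let $\delta$ be given by Lemma \ref{variational} (2) with $S_0:=S_\omega(u_0)$. The letters $C$ and $c$ now denote positive constants which depend only on $d$, $p$, $A$, and $\delta$.

The pair $(q,r)$ is admissible, that is, $2/q+d/r=d/2$, and $q>2$. The Strichartz estimate \cite[Section 2.3]{Caz03} states that if $i\del_tv+\Delta v=g$ on an interval $I\ni t_0$, then
\begin{equation}\label{Strichartz}
\norm{v}_{L^\infty(I:H^1)}+\norm{v}_{L^q(I:W^{1,r})}\leq C\norm{v(t_0)}_{H^1}+C\norm{g}_{L^{q'}(I:W^{1,r'})}.
\end{equation}
Since $1/r'=p/r$ and $1/q'=(p-1)/\alpha+1/q$, H\"older's inequality gives
\begin{equation}\label{Holder}
\norm{|u|^{p-1}u}_{L^{q'}(I:W^{1,r'})}\leq C\norm{u}_{L^\alpha(I:L^r)}^{p-1}\norm{u}_{L^q(I:W^{1,r})}.
\end{equation}

\begin{lemma}\label{linear}
For every compact interval $I$,
\[
\norm{u}_{L^q(I:W^{1,r})}^q\leq C\Big(1+\norm{u}_{L^\alpha(I:L^r)}^\alpha\Big).
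\]
\end{lemma}

\begin{proof}
By \eqref{Strichartz} and \eqref{Holder}, there is $c>0$ such that $\norm{u}_{L^q(I':W^{1,r})}\leq C$ on every compact interval $I'$ with $\norm{u}_{L^\alpha(I':L^r)}^\alpha\leq c$. Divide $I$ into at most $1+c^{-1}\norm{u}_{L^\alpha(I:L^r)}^\alpha$ such intervals and add the $q$-th powers.
\end{proof}

Fix a partition of $\R^d$ into congruent half-open cubes $Q$ of diameter $1$. The next lemma is a quantitative form of the vanishing lemma of Lions \cite{Lio84}. Put
\[
\sigma:=\frac{r(1-\kappa)}2>0,\qquad N:=r+\frac r\sigma.
\]

\begin{lemma}\label{localmass}
Let $\norm{\varphi}_{H^1}\leq A$ and $m(x):=\int_{|y-x|\leq1}|\varphi(y)|^2\,dy$. Then
\[
\int_{\{m<\eta\}}|\varphi|^r\,dx\leq C\eta^\sigma\quad\text{for all }\eta>0,
\qquad\text{and}\qquad
\int m|\varphi|^r\,dx\geq c\norm{\varphi}_{L^r}^N.
\]
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality on a cube reads $\norm{\varphi}_{L^r(Q)}\leq C\norm{\varphi}_{L^2(Q)}^{1-\kappa}\norm{\varphi}_{H^1(Q)}^\kappa$. If $Q$ meets $\{m<\eta\}$, then $\norm{\varphi}_{L^2(Q)}^2<\eta$. Since $r\kappa>2$, for such a cube
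\[
\int_Q|\varphi|^r\,dx\leq C\eta^\sigma\norm{\varphi}_{H^1(Q)}^2.
\]
Summing over these cubes gives the first estimate. It implies that
\[
\int m|\varphi|^r\,dx\geq\eta\big(\norm{\varphi}_{L^r}^r-C\eta^\sigma\big).
\]
For $\varphi\neq0$, the choice $C\eta^\sigma=\frac12\norm{\varphi}_{L^r}^r$ gives the second estimate.
\end{proof}

We also need a convex weight with bounded gradient whose Hessian is close to a slowly varying multiple of the identity.

\begin{lemma}\label{weight}
For every $\nu>0$ there are smooth even functions $a$ and $\psi$ on $\R^d$ such that all derivatives of $a$ of positive order are bounded, and
\[
\nabla^2a\geq0,\qquad(\psi-\nu)\cI_d\leq\nabla^2a\leq\psi\cI_d,\qquad0\leq\psi\leq\psi(0)=1,\qquad|\nabla\psi|\leq\nu.
\]
\end{lemma}

\begin{proof}
Take
\[
a(x):=\nu\int_1^{e^{1/\nu}}\sqrt{s^2+|x|^2}\,ds,\qquad
\psi(x):=\nu\int_1^{e^{1/\nu}}\frac{ds}{\sqrt{s^2+|x|^2}}.
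\]
The first integrand is convex in $x$ with bounded derivatives of every positive order, and the same follows for $a$. Clearly $0\leq\psi\leq\psi(0)=1$, and $|\nabla\psi|\leq\nu\int_1^\infty s^{-2}ds=\nu$. Finally,
\[
\psi\cI_d-\nabla^2a=\nu\int_1^{e^{1/\nu}}\frac{xx^T}{(s^2+|x|^2)^{3/2}}\,ds.
\]
This matrix lies between $0$ and $\nu\cI_d$, because $\int_0^\infty|x|^2(s^2+|x|^2)^{-3/2}ds=1$ for $x\neq0$.
\end{proof}

\section{Proof of the Scattering Result}\label{sec4}

\subsection{Spatial decomposition with group invariance}
In this subsection we fix a time and suppress it from the notation. For a measurable set $\Omega\subset\R^d$, define its mass and its mean velocity by
\[
M_\Omega:=\int_\Omega\rho\,dx,\qquad\xi_\Omega:=\frac1{M_\Omega}\int_\Omega j\,dx,
\]
with $\xi_\Omega:=0$ if $M_\Omega=0$. In either case $\int_\Omega j\,dx=M_\Omega\xi_\Omega$. Expanding the square, we find that
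\begin{equation}\label{boost}
D_\Omega:=\int_\Omega|\nabla u-i\xi_\Omega u|^2\,dx=\int_\Omega|\nabla u|^2\,dx-M_\Omega|\xi_\Omega|^2.
\end{equation}
Put $h:=|\nabla u|^2-(\kappa+\delta)|u|^r$.

\begin{proposition}\label{decomposition}
Let $0<\eta\leq1$. There are a countable partition of $\R^d$ into measurable sets $\Omega$ of diameter at most $C\eta^{-2}$, and numbers $e_\Omega\geq0$, such that
\begin{equation}\label{cell}
\int_\Omega h\,dx\geq M_\Omega|\xi_\Omega|^2-e_\Omega\quad\text{for each }\Omega,
\qquad\sum_\Omega e_\Omega\leq C(\eta+\eta^\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Let $m$ be as in Lemma \ref{localmass} with $\varphi=u$, and set
\[
X:=\{m\geq\eta\},\qquad\zeta(x):=\max\{0,\,1-\eta\dist(x,X)\},\qquad U:=\{\zeta>0\},
\]
with $\zeta:=0$ if $X$ is empty. The partition consists of the connected components of the open set $U$ and the nonempty sets $Q\setminus U$.

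We first bound the diameters. A subset of $X$ whose points are at mutual distances greater than $2$ has at most $A^2/\eta$ elements, since the unit balls around them are disjoint and each has mass at least $\eta$. Taking a maximal such subset, we cover $U$ by at most $A^2/\eta$ balls of radius $2+1/\eta$. The projection of a component of $U$ onto any line is therefore an interval of length at most $6A^2\eta^{-2}$. This is the required bound. There are only finitely many components, because $U$ is bounded and each component contains a ball of radius $1/\eta$.

Define
\[
e_\Omega:=2\eta\int_\Omega\big(|\nabla u|^2+|u|^2\big)dx+(\kappa+\delta)\int_{\Omega\setminus X}|u|^r\,dx.
\]
The bound on $\sum_\Omega e_\Omega$ follows from Lemma \ref{localmass}. By \eqref{boost}, it remains to show that
\begin{equation}\label{goal}
(\kappa+\delta)\int_{\Omega\cap X}|u|^r\,dx\leq D_\Omega+2\eta\int_\Omega\big(|\nabla u|^2+|u|^2\big)dx.
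\end{equation}
For $\Omega=Q\setminus U$ the left side is zero. For a component $\Omega$ of $U$, put
\[
v_\Omega(x):=\mathbf 1_\Omega(x)\zeta(x)e^{-i\xi_\Omega\cdot x}u(x).
\]
Since $\zeta$ vanishes on $\del\Omega$, the function $\mathbf 1_\Omega\zeta$ is $\eta$-Lipschitz. Thus $v_\Omega\in H^1$ and
\begin{equation}\label{gradient}
|\nabla v_\Omega|\leq\mathbf 1_\Omega\big(|\nabla u-i\xi_\Omega u|+\eta|u|\big)\quad\text{a.e.}
\end{equation}

Let $\cG=(\theta,\cR)\in G$. From $\cG u=u$ we get $\rho(\cR x)=\rho(x)$ and $j(\cR x)=\cR j(x)$. Hence $\cR$ preserves $X$ and $\zeta$, permutes the components of $U$, and satisfies $\xi_{\cR\Omega}=\cR\xi_\Omega$. Consequently,
\[
\cG v_\Omega=\mathbf 1_{\cR\Omega}\,\zeta\,e^{-i(\cR\xi_\Omega)\cdot x}\,\cG u=v_{\cR\Omega}.
\]
Let $v$ be the sum of $v_{\Omega'}$ over the distinct components $\Omega'$ in the $G$-orbit of $\Omega$. Then $v\in H^1_G$ and $|v|\leq|u|$. So $J_\omega(v)\leq J_\omega(u)\leq S_\omega(u_0)$, and Lemma \ref{variational} (2) applies to $v$. The summands live on disjoint sets, and they all have the same $L^r$ norm and the same $\dot H^1$ norm. Dividing by their number and using \eqref{gradient}, we obtain
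\[
(\kappa+\delta)\norm{v_\Omega}_{L^r}^r\leq\norm{\nabla v_\Omega}_{L^2}^2
\leq\big(D_\Omega^{1/2}+\eta M_\Omega^{1/2}\big)^2\leq D_\Omega+2\eta(D_\Omega+M_\Omega).
\]
This gives \eqref{goal}, since $|v_\Omega|=|u|$ on $\Omega\cap X$ and $D_\Omega\leq\int_\Omega|\nabla u|^2dx$.
\end{proof}

\subsection{Interaction Morawetz inequality and Scattering}
Recall that $f(t)=\norm{u(t)}_{L^r}$. By the Sobolev embedding, $f\leq C$.

\begin{proposition}\label{Morawetz}
For every $\eta\in(0,1/2]$ there is a bounded function $Z\in C^1(\R)$ such that
\begin{equation}\label{key}
cf(t)^N\leq Z'(t)+C(\eta+\eta^\sigma)^{1-q/r}f(t)^q\qquad\text{for all }t\in\R.
\end{equation}
The constants $c$ and $C$ do not depend on $\eta$.
\end{proposition}

\begin{proof}
Take $a$ and $\psi$ from Lemma \ref{weight} with $\nu:=\eta^3$. In the double integrals below, $a$, $\psi$, and their derivatives are evaluated at $x-y$, and the measure is $dx\,dy$. Define
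\begin{equation}\label{defZ}
Z:=\iint\nabla a\cdot j(x)\rho(y),\qquad F(x,y):=\bar u(y)\nabla u(x)+u(x)\nabla\bar u(y).
\end{equation}
Then $|Z|\leq\norm{\nabla a}_{L^\infty}A^4$. By Lemma \ref{bilinear}, $Z$ is $C^1$ and
\begin{gather}
Z'=\iint\bar F\cdot(\nabla^2a)F-\frac{2\kappa}d\iint\Delta a\,|u(x)|^r\rho(y),\label{PV}\\
|F|^2=|\nabla u(x)|^2\rho(y)+|\nabla u(y)|^2\rho(x)-2j(x)\cdot j(y)+\tfrac12\nabla\rho(x)\cdot\nabla\rho(y).\label{square}
\end{gather}

\smallskip\noindent\textbf{First bound.}
Since $\nabla^2a\geq0$ and $\Delta a\leq d$, \eqref{PV} gives
\begin{equation}\label{first}
Z'\geq-2\kappa A^2f^r.
\end{equation}

\smallskip\noindent\textbf{Second bound.}
Insert $\nabla^2a\geq(\psi-\nu)\cI_d$ and $\Delta a\leq d\psi$ into \eqref{PV}. We have $\iint|F|^2\leq4A^4$, and one integration by parts gives
\[
\left|\iint\psi\,\nabla\rho(x)\cdot\nabla\rho(y)\right|\leq\nu\norm{\rho}_{L^1}\norm{\nabla\rho}_{L^1}\leq C\nu.
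\]
Using \eqref{square} and the evenness of $\psi$, we arrive at
\begin{equation}\label{split}
\begin{gathered}
Z'\geq2\delta\iint\psi\,|u(x)|^r\rho(y)+2B-C\nu,\\
B:=\iint\psi\,\big(h(x)\rho(y)-j(x)\cdot j(y)\big).
\end{gathered}
\end{equation}
On the unit ball $\psi\geq1-\nu\geq1/2$. So the first term is at least $\delta\int m|u|^rdx\geq cf^N$, by Lemma \ref{localmass}.

To estimate $B$, use the partition of Proposition \ref{decomposition}. Pick a point $x_\Omega$ in each $\Omega$, and set $\psi_{\Omega\Omega'}:=\psi(x_\Omega-x_{\Omega'})=\psi_{\Omega'\Omega}\in[0,1]$. For $(x,y)\in\Omega\times\Omega'$ we have
\[
|\psi(x-y)-\psi_{\Omega\Omega'}|\leq C\nu\eta^{-2}=C\eta.
\]
The $L^1$ norms of $h$, $\rho$, and $j$ are at most $C$. Hence, by \eqref{cell} and the symmetry of $\psi_{\Omega\Omega'}$,
\begin{align*}
B&\geq\sum_{\Omega,\Omega'}\psi_{\Omega\Omega'}M_{\Omega'}\left(\int_\Omega h\,dx-M_\Omega\,\xi_\Omega\cdot\xi_{\Omega'}\right)-C\eta\\
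&\geq\sum_{\Omega,\Omega'}\psi_{\Omega\Omega'}M_\Omega M_{\Omega'}\big(|\xi_\Omega|^2-\xi_\Omega\cdot\xi_{\Omega'}\big)-A^2\sum_\Omega e_\Omega-C\eta\\
&\geq\frac12\sum_{\Omega,\Omega'}\psi_{\Omega\Omega'}M_\Omega M_{\Omega'}|\xi_\Omega-\xi_{\Omega'}|^2-C(\eta+\eta^\sigma).
\end{align*}
The sums converge absolutely, as $\sum_\Omega M_\Omega(1+|\xi_\Omega|^2)\leq A^2$ by \eqref{boost}. The last double sum is nonnegative, so \eqref{split} yields
\begin{equation}\label{second}
Z'\geq cf^N-C(\eta+\eta^\sigma).
\end{equation}

Since $N>r$, we have $f^N\leq Cf^r$. Therefore \eqref{first} and \eqref{second} together give
\[
cf^N-Z'\leq C\min\{\eta+\eta^\sigma,\ f^r\}\leq C(\eta+\eta^\sigma)^{1-q/r}f^q,
\]
where the last step uses $0<q/r<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $I$ be a compact interval and let $\tau>0$. Recall that $\alpha>q$ and $f\leq C$. Separating the cases $f\leq\tau$ and $f>\tau$, we see that
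\[
f^\alpha\leq\tau^{\alpha-q}f^q+C\tau^{-N}f^N.
\]
We integrate this over $I$ and use \eqref{key} to get
\[
\int_If^\alpha\,dt\leq C\tau^{-N}\norm{Z}_{L^\infty(\R)}
+\Big(\tau^{\alpha-q}+C\tau^{-N}(\eta+\eta^\sigma)^{1-q/r}\Big)\int_If^q\,dt.
\]
Given $\eps>0$, choose first $\tau$ and then $\eta$ so that the coefficient of the last integral is at most $\eps$. This proves \eqref{idea2}, with $C_\eps$ independent of $I$. By Lemma \ref{linear},
\[
\norm{u}_{L^q(I:W^{1,r})}^q\leq C(1+C_\eps)+C\eps\norm{u}_{L^q(I:W^{1,r})}^q.
\]
The left side is finite by the local theory. Fix $\eps$ with $C\eps\leq1/2$, absorb the last term, and let $I$ increase to $\R$. We conclude that $u\in L^q(\R:W^{1,r})$, and then \eqref{idea2} gives $u\in L^\alpha(\R:L^r)$.

By \eqref{Holder}, $|u|^{p-1}u\in L^{q'}(\R:W^{1,r'})$. Applying \eqref{Strichartz} to $u(t)-e^{i(t-t_1)\Delta}u(t_1)$, we obtain
\[
\norm{e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)}_{H^1}\leq C\norm{|u|^{p-1}u}_{L^{q'}([t_1,t_2]:W^{1,r'})}
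\]
for $t_1<t_2$. The right side tends to $0$ as $t_1,t_2\to\infty$ and as $t_1,t_2\to-\infty$. Hence $u$ scatters.
\end{proof}

\appendix

\section{Lemmas}\label{secA}

Both lemmas below are known. We include their proofs to fix the constants and to cover $H^1$ solutions. Here $u$ is any solution of \eqref{NLS} on $I=(T_-,T_+)$.

\begin{lemma}\label{justify}
The identities \eqref{laws} hold in the sense of distributions. Moreover, let $b$ be smooth and bounded together with all its derivatives. Then
\[
\int b\rho\,dx,\qquad\int bj_k\,dx,\qquad\iint b(x-y)j_k(x)\rho(y)\,dx\,dy
\]
are $C^1$ in time. Their derivatives are obtained from the product rule and \eqref{laws} by moving the outer spatial derivatives onto $b$.
\end{lemma}

\begin{proof}
Let $v$ and $g$ be the convolutions of $u$ and $|u|^{p-1}u$ with a spatial mollifier. Then $i\del_tv+\Delta v+g=0$, and direct differentiation gives
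\begin{align*}
\del_t|v|^2&=-2\del_k\im(\bar v\del_kv)-2\im(\bar vg),\\
\del_t\im(\bar v\del_kv)&=-2\del_n\re(\del_k\bar v\,\del_nv)+\tfrac12\del_k\Delta|v|^2+\re(\bar v\del_kg-\bar g\del_kv).
\end{align*}
As the mollifier shrinks, $v\to u$ in $C_tH^1\cap L^q_tW^{1,r}$ and $g\to|u|^{p-1}u$ in $L^{q'}_tW^{1,r'}$, locally in time. The last terms in the two lines thus converge in $L^1_{\rm loc}(I:L^1)$ to $0$ and $(1-2/r)\del_k|u|^r$, respectively. Since $1-2/r=2\kappa/d$, this proves \eqref{laws}.

Let $Y$ be the Banach space of sums of derivatives of order at most $3$ of $L^1$ functions, with the quotient norm. The functions $\rho$, $j_k$, $\del_k\bar u\,\del_nu$, and $|u|^r$ belong to $C(I:L^1)$. Hence \eqref{laws} shows that $\rho,j_k\in C^1(I:Y)$. The linear and bilinear forms in the statement extend continuously to $Y$ and $Y\times Y$ by moving derivatives onto $b$. The remaining assertions follow.
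\end{proof}

\begin{lemma}[Planchon and Vega \cite{PV09}]\label{bilinear}
Let $a$ be real, smooth, and even, with bounded derivatives of every positive order. Then $Z$ and $F$ defined by \eqref{defZ} satisfy $Z\in C^1(I)$, \eqref{PV}, and \eqref{square}.
\end{lemma}

\begin{proof}
Write $a_{kn}:=(\del_k\del_na)(x-y)$. By Lemma \ref{justify}, $Z$ is $C^1$ and
\begin{align*}
Z'={}&2\iint a_{kn}\Big(\re(\del_k\bar u\,\del_nu)(x)\rho(y)-j_k(x)j_n(y)\Big)\\
&-\frac12\iint\Delta^2a\,\rho(x)\rho(y)-\frac{2\kappa}d\iint\Delta a\,|u(x)|^r\rho(y).
\end{align*}
Integrating by parts once in $x$ and once in $y$, we have
\[
-\iint\Delta^2a\,\rho(x)\rho(y)=\iint a_{kn}\,\del_k\rho(x)\del_n\rho(y).
\]
On the other hand, $\bar u\nabla u=\frac12\nabla\rho+ij$. So, for any real symmetric matrix $H=(H_{kn})$,
\begin{align*}
\bar F\cdot HF=H_{kn}\Big(&\re(\del_k\bar u\,\del_nu)(x)\rho(y)+\re(\del_k\bar u\,\del_nu)(y)\rho(x)\\
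&-2j_k(x)j_n(y)+\tfrac12\del_k\rho(x)\del_n\rho(y)\Big).
\end{align*}
The choice $H=\cI_d$ gives \eqref{square}. For $H=(a_{kn})$, the first two terms have the same integral because $a$ is even, and we obtain \eqref{PV}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN13} T. Akahori and H. Nawa, \emph{Blowup and scattering problems for the nonlinear Schr\"odinger equations}, Kyoto J. Math. \textbf{53} (2013), 629--672.

\bibitem{Caz03} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{CKSTT08} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

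\bibitem{Din20} V. D. Dinh, \emph{A unified approach for energy scattering for focusing nonlinear Schr\"odinger equations}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 6441--6471.

\bibitem{DM18} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{DWZ16} D. Du, Y. Wu, and K. Zhang, \emph{On blow-up criterion for the nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 3639--3650.

\bibitem{DHR08} T. Duyckaerts, J. Holmer, and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{15} (2008), 1233--1250.

\bibitem{FXC11} D. Fang, J. Xie, and T. Cazenave, \emph{Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation}, Sci. China Math. \textbf{54} (2011), 2037--2062.

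\bibitem{HR08} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{282} (2008), 435--467.

\bibitem{Inu17} T. Inui, \emph{Global dynamics of solutions with group invariance for the nonlinear Schr\"odinger equation}, Commun. Pure Appl. Anal. \textbf{16} (2017), 557--590; arXiv:1606.09503.

\bibitem{Inu18} T. Inui, \emph{Remarks on the global dynamics for solutions with an infinite group invariance to the nonlinear Schr\"odinger equation}, RIMS K\^oky\^uroku Bessatsu \textbf{B70} (2018), 1--32.

\bibitem{KM06} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{Lio84} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

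\bibitem{PV09} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\end{thebibliography}

\end{document}
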